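\documentclass[prd,letterpaper,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\vec\omega}
\newcommand{\wo}{\vec\omega\,'}
\newcommand{\vP}{\vec\Pi}
\newcommand{\cN}{{\cal N}}
\newcommand{\pin}{\psi^{\rm in}_{\omega}}
\newcommand{\pout}{\psi^{\rm out}_{\omega'}}

\begin{document}

\title{Scattering of charged particles off a monopole-anti-monopole pair\\ to all orders in the magnetic charge.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A monopole-anti-monopole pair created at the Large Hadron Collider would deflect the particles of the beam. The cross section is known in the Born approximation, where it grows with the separation of the poles, and in the eikonal approximation, which is limited to small angles. We obtain its high energy limit at arbitrary non-forward angles and to all orders in the magnetic charge, for projectiles of spin $0$ and $1/2$, and we prove an error bound in mean square over angles and orientations. The amplitude tends to the sum of two exact single-pole amplitudes, with a geometric relative phase which we give in closed form. The averaged cross section falls as the inverse square of the momentum and becomes independent of the separation. We estimate that far less than one proton per year would be deflected out of the LHC beams in this way.
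\end{abstract}

\maketitle

\section{Introduction}

A particle of electric charge $Q$ has a consistent quantum mechanics in the field of a magnetic pole of strength $g$ only if \cite{Dirac}
\be
q\equiv Qg=N/2,\qquad N=\pm1,\pm2,\ldots,
\label{dqc}
\ee
in Gaussian units with $\hbar=c=1$. This condition explains the quantisation of charge and has motivated a long series of searches, which continues at LHC \cite{Mitsou}. It also means that the coupling $q$ is never small.

A collider would produce monopoles in pairs, either free or bound as monopolium. Vento and Traini \cite{VT} proposed to detect such a pair through the beam particles which it deflects. They considered two fixed poles a distance $2d$ apart, on an axis normal to the scattering plane. For a projectile with $q=Z/2$ they found, in the Born approximation and for any $d$,
\be
\frac{d\sigma}{d\Omega}=Z^2d^2\cot^2\frac{\theta}{2}.
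\label{VTx}
\ee
This cross section does not decrease with energy and is very large for a wide pair. They concluded that the effect may be visible with proton beams.

Beyond the Born approximation, scattering off a single pole has been solved by partial waves for spin $0$ \cite{Tamm,Boulware,Schwinger} and for spin $1/2$ \cite{KYG}, and the wave operators have been constructed \cite{Dimock}. Its small angle limit is given by the eikonal approximation, in which the Dirac string drops out \cite{Gamberg}. The work closest to ours is that of Penttinen \cite{Penttinen}, who evaluated the eikonal amplitude for two poles of arbitrary charges in terms of Whittaker functions. That result is restricted to small angles, ignores spin and carries no error estimate. Limits of large separation have been proved for short range potentials \cite{Kostrykin} and for two Aharonov-Bohm fluxes in a plane \cite{Ito}. These theorems do not cover monopoles. We know of no result for the pair at wide angles beyond the Born term.

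Here we determine the limit of the exact amplitude for $kd\to\infty$, where $k$ is the momentum of the projectile. This is the regime of LHC, since at $7$ TeV the range $d=0.03$--$240$ fm of ref.~\cite{VT} corresponds to $kd\sim10^3$--$10^7$. We state the result in Section \ref{result}, prove it in Section \ref{proof}, and then apply it to free pairs and to monopolium.

\section{Scattering of charged particles by two fixed poles}
\label{result}

Let us place the monopole at $\vec d=d\,\vec e$ and the anti-monopole at $-\vec d$. We absorb $Q$ in the potential and write
\be
\vP=-i\nabla-\vec A,\qquad
\vec B=\nabla\times\vec A=q\,\frac{\vec x-\vec d}{|\vec x-\vec d|^3}-q\,\frac{\vec x+\vec d}{|\vec x+\vec d|^3}.
\ee
For a spin-less particle both the Schr\"odinger and the Klein-Gordon equations reduce to
\be
(\Pi^2-k^2)\psi=0,
\label{helm}
\ee
with $k$ the non-relativistic or the relativistic momentum. No term of $\Pi^2$ will be dropped. The wave function is a section in the sense of Wu and Yang \cite{WY}, and its kinetic energy density is integrable at the poles.

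We call $\w$ and $\wo$ the initial and final directions, $\theta$ the angle between them, and $\vec\Delta=k(\wo-\w)$ the momentum transfer. To define the amplitude $f(\wo,\w)$ we put the string on the segment joining the poles, so that $\vec A=O(|\vec x|^{-2})$ at infinity. Brackets $\langle\cdots\rangle$ denote the average over the orientation $\vec e$, or equivalently over $\w$.

In this gauge $\vec A$ is the potential of a thin solenoid of length $2d$. Its Fourier transform gives the Born term for any orientation,
\be
|f_B|^2=4q^2d^2\,\frac{[\vec e\cdot(\w\times\wo)]^2}{(1-\cos\theta)^2}\,
\frac{\sin^2(\vec\Delta\cdot\vec d)}{(\vec\Delta\cdot\vec d)^2},
\label{born}
\ee
which contains Eq.~(\ref{VTx}). For $\Delta d\gg1$ one finds $\langle|f_B|^2\rangle\simeq\pi q^2d\cot^2(\theta/2)/\Delta$. The average is proportional to the length of the string, although Eq.~(\ref{dqc}) makes the string invisible. The Born term must therefore be replaced.

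Let us recall the solution for one pole. The regular waves are $j_\nu(kr)Y_{qlm}$, where $Y_{qlm}$ are the monopole harmonics, $l=|q|,|q|+1,\ldots$, and $\nu\ge0$ is defined by $\nu(\nu+1)=l(l+1)-q^2$. By the addition theorem \cite{WY} the amplitude is $f_q(\theta)\exp(i\int\vec A\cdot d\vec l\,)$. The integral runs along the shorter great-circle arc from $-\w$ to $\wo$ on a sphere centred at the pole, and \cite{Boulware,Schwinger}
\be
2ik\,f_q(\theta)=\sum_{l\ge|q|}(2l+1)\,e^{-i\pi\nu}\,d^{\,l}_{qq}(\pi-\theta).
\label{fq}
\ee
The series is summed as a distribution for $\theta\ne0$. The function $f_q$ is even in $q$, and $|f_q|\simeq2|q|/(k\theta^2)$ at small angles.

For the pair, let $\Gamma_\pm$ be the path which comes from infinity along $\w$ straight to the pole at $\pm\vec d$, goes round it on that arc with vanishing radius, and leaves along $\wo$. We define
\be
f_\infty=f_q(\theta)\left(W_+e^{-i\vec\Delta\cdot\vec d}+W_-e^{i\vec\Delta\cdot\vec d}\right),
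\qquad W_\pm=\exp\Big(i\int_{\Gamma_\pm}\vec A\cdot d\vec l\,\Big).
\label{finf}
\ee
The ratio $W_+/W_-=e^{i\Phi}$ is fixed by the flux through the loop $\Gamma_+-\Gamma_-$, to which each pole contributes its charge times the solid angle of the loop. Seen from the monopole the loop is the spherical triangle $(-\w,\wo,-\vec e\,)$. Seen from the anti-monopole it is the triangle $(-\w,\vec e,\wo)$. A triangle $(\vec a,\vec b,\vec c\,)$ has oriented area $2\arg(1+\vec a\cdot\vec b+\vec b\cdot\vec c+\vec c\cdot\vec a+i\,\vec a\cdot\vec b\times\vec c\,)$ \cite{Oosterom}. Thus
\be
|f_\infty|^2=4|f_q(\theta)|^2\cos^2\Big(\vec\Delta\cdot\vec d-\frac{\Phi}{2}\Big),
\label{fringe}
\ee
\be
\Phi=2q\arg\left[(1-\cos\theta)^2-w^2\right],\qquad
w=\vec e\cdot(\wo-\w)-i\,\vec e\cdot(\w\times\wo).
\label{phase}
\ee

Our main result is the following. {\it For every $q$ allowed by Eq.~(\ref{dqc}) there are constants $C$ and $L_0$, depending only on $q$, such that for $kd\ge L_0$ the exact amplitude satisfies}
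\begin{eqnarray}
\Big\langle\int d\Omega\,(1-\cos\theta)^2\,|f-f_\infty|^2\Big\rangle&\le&\frac{C}{k^2}\,(kd)^{-2/105},
\label{main1}\\
\Big\langle\int d\Omega\,(1-\cos\theta)\,|f|^2\Big\rangle&\le&\frac{C}{k^2}\,\ln^2(kd).
\label{main2}
\end{eqnarray}
The extension to spin $1/2$ is given in Section \ref{spin}. We have not tried to optimise the exponent.

Eq.~(\ref{main1}) compares amplitudes, so it establishes the fringes of Eq.~(\ref{fringe}) and their shift $\Phi$. If we average over $\vec e$, the interference term disappears by the Riemann-Lebesgue lemma. Hence, for any fixed $\theta_0>0$,
\be
\lim_{kd\to\infty}k^2\langle\sigma(\theta>\theta_0)\rangle=2\int_{\theta>\theta_0}d\Omega\;k^2|f_q(\theta)|^2 .
\label{avg}
\ee
The same quantity diverges linearly in $kd$ in the Born approximation. Eq.~(\ref{main2}) gives $\langle\sigma(\theta>\theta_0)\rangle\le C\ln^2(kd)/(k\theta_0)^2$ however small $\theta_0$ is.

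Two special cases are instructive. At small angles $\Phi\to2q(\pi+2\varphi)$, where $\varphi$ is the azimuth of $\vec\Delta$ measured from $\vec d_\perp$. The same phase follows from the eikonal factor $\exp\{2iq[\arg(\vec b-\vec d_\perp)-\arg(\vec b+\vec d_\perp)]\}$, whose Fourier transform at large $\Delta$ is dominated by its two vortices. This is an independent check of Eq.~(\ref{phase}). In the geometry of ref.~\cite{VT} we have $\vec\Delta\cdot\vec d=\Phi=0$, so that $|f_\infty|^2=4|f_q|^2$. At small angles this is below Eq.~(\ref{VTx}) by the factor $(kd\,\theta)^2$.

\section{The high energy limit of the exact amplitude}
\label{proof}

We shall write the amplitude as a matrix element of the Lorentz force and show that, away from the forward direction, only the neighbourhoods of the poles contribute. In each of them the other pole will reduce to a phase.

In this section $k=1$ and $L=kd$ is large. We call $r$ the distance to the nearest pole, and $C$ any constant which depends only on $q$. The arguments apply equally to the pair, to a single pole and to the free equation.

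We use two standard facts. The first is that for each smooth $a(\w)$ there is a unique solution $u_a=\int d\omega\,a(\w)\pin$ of Eq.~(\ref{helm}) with
\be
u_a\simeq\frac{2\pi}{i|\vec x|}\left[(Sa)(\vec n)\,e^{i|\vec x|}-a(-\vec n)\,e^{-i|\vec x|}\right],
\qquad \vec n=\vec x/|\vec x|,\quad|\vec x|\to\infty .
\label{asym}
\ee
This form may be differentiated, $S$ is unitary, and its kernel for $\wo\ne\w$ is $if/2\pi$. For the pair this is short range scattering theory \cite{Yafaev}, and for one pole it follows from the partial waves. We write $u^{\rm out}_{a'}=\int d\omega'\,a'(\wo)\pout=u_{S^\dagger a'}$ for the solution with outgoing wave $a'$.

The second fact is interior regularity. At a point with $r\ge1/2$, a solution and its covariant derivatives up to any fixed order are bounded by $C$ times its $L^2$ norm on the ball of radius $1/4$ about that point. The constant does not depend on $L$, because $\vec B$ and its derivatives are uniformly bounded there.

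\subsection{The amplitude and the Lorentz force}

Let $\chi$ be a smooth function of $r$, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. Since $[\Pi_i,\Pi_j]=i\epsilon_{ijk}B_k$ and $\nabla\times\vec B=0$,
\be
\vec K\equiv[\Pi^2,\chi\vP]=2i\chi\,\vec B\times\vP+[\Pi^2,\chi]\,\vP .
\label{K}
\ee
We have $(\Pi^2-1)\chi\vP u_a=\vec Ku_a$. At infinity $\vP$ multiplies the outgoing wave by $\wo$ and the incoming wave by $\w$. Green's theorem then gives
\[
(u^{\rm out}_{a'},\vec Ku_a)=-8\pi^2i\,\big(a',(\wo S-S\w)a\big),
\]
where the integral on the left converges absolutely. In terms of kernels,
\be
4\pi(\wo-\w)\,f(\wo,\w)=(\pout,\vec K\pin).
\label{force}
\ee
This is a magnetic version of Ehrenfest's theorem for scattering states \cite{Lippmann}. It is exact and does not refer to the string.

\subsection{A virial estimate}

We measure the size of $u=u_a$ by
\be
\cN(u)^2=\sup_{\vec x_0,\;R\ge1}\;\frac1R\int_{|\vec x-\vec x_0|<R}|u|^2\,d^3x ,
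\ee
which is finite by Eq.~(\ref{asym}). Our first goal is to bound it independently of $L$. We start with the multiplier method of refs.~\cite{PV,FV}.

Let $\phi=(R^2+|\vec x-\vec x_0|^2)^{1/2}$ and ${\cal M}=\frac12(\nabla\phi\cdot\vP+\vP\cdot\nabla\phi)$. Then
\be
i[\Pi^2,{\cal M}]=2\,\Pi_i(\partial_i\partial_j\phi)\Pi_j-\tfrac12\nabla^4\phi-2\nabla\phi\cdot(\vec B\times\vP).
\label{virial}
\ee
With $m=R^2/\phi^3\le1$, direct differentiation gives
\[
|\nabla\phi|\le1,\qquad 0<\nabla^2\phi\le3,\qquad(\partial_i\partial_j\phi)\ge m,\qquad
\nabla^4\phi=-15R^4/\phi^7\le\nabla^2m .
\]
We set $v=\chi u$ and $h=(\Pi^2-1)v$, so that $h$ is supported in $1/2\le r\le1$. The real part of $(mv,h)$ yields
\[
\int m|v|^2\le\int m|\vP v|^2-\tfrac12\int(\nabla^4\phi)|v|^2+\int|v||h| .
\]
The first two terms on the right are bounded by the expectation value in $v$ of the first two terms of Eq.~(\ref{virial}). The expectation value of the commutator reduces to terms in $h$ and to a flux at infinity, which is at most $C\|a\|^2$ by unitarity. As $m\ge2^{-3/2}/R$ on the ball,
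\be
\frac1R\int_{|\vec x-\vec x_0|<R}|v|^2\le C\Big[\|a\|^2+\int|h|\,(|v|+|\vP v|)+\int|\vec B|\,|v|\,|\vP v|\Big].
\ee
Since $|\vec B|\le C/r^2$, a shell $\rho\le r<2\rho$ with $\rho\ge1$ contributes at most $C\cN(u)^2/\rho$ to the last integral. We sum over $\rho=R_0,2R_0,\ldots$ and fix $R_0=R_0(q)$ so large that this sum can be absorbed on the left. The remaining terms are controlled by interior regularity, and we obtain
\be
\cN(u)\le C\left(\|a\|+\|u\|_{L^2(r<2R_0)}\right).
\label{apriori}
\ee
For a single pole the last norm is at most $C\|a\|$, by the partial wave expansion and $|j_\nu|\le1$. Thus $\cN(u)\le C\|a\|$ for one pole, and also for the free equation. For the pair we must still exclude that the wave builds up by bouncing between the poles.

\subsection{Removing the distant poles}

Let $\vec x_0$ be a pole or any other point, and let $s=|\vec x-\vec x_0|$. We call distant every pole which is not at $\vec x_0$, and we denote by $D$ the distance from $\vec x_0$ to the nearest of them. For their potential $\vec A'$ we use the radial gauge, $(\vec x-\vec x_0)\cdot\vec A'=0$. A pole at $\vec x_0$ keeps its usual tangential potential.

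In this gauge, and referred to $\vec x_0$, the incoming wave of $u$ is $a$ times a phase. Let $\tilde u$ be the solution with that incoming wave when the distant poles are removed, and let $\tilde\Pi$ be the corresponding kinetic momentum. We are going to show that
\be
\|u-\tilde u\|_{L^2(s<R)}\le C\,R^{3/2}D^{-1/7}\,\big(\cN(u)+\|a\|\big),\qquad1\le R\le D/8 .
\label{local}
\ee
For bounded $D$ this follows from $\cN(\tilde u)\le C\|a\|$, so we may take $D$ large.

Consider one distant pole. Let $\vartheta$ be the angle at $\vec x_0$ between $\vec x$ and that pole, and $\gamma$ the angle at the pole between $\vec x$ and $\vec x_0$. The potential is azimuthal and divergence free, and Stokes' theorem gives $|\vec A'|=|q|(1-\cos\gamma)/(s\sin\vartheta)$. Using $\gamma\le\pi-\vartheta$ in general, and the bound $C/D^2$ on the field for $s\le D/2$, we get
\be
|\vec A'|\le\frac{C}{s\vartheta}\quad\mbox{for all }s,\qquad
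|\vec A'|\le\frac{Cs}{D^2}\quad\mbox{for }s\le D/2 .
\label{Abound}
\ee
The only singularity is on the ray behind the pole. We remove it with the factor $\zeta=1-\eta(s/D)\beta(\vartheta/\epsilon)$, where $\epsilon=D^{-1/2}$. The smooth function $\eta$ rises from $0$ to $1$ on $[1/4,1/2]$, and $\beta$ falls from $1$ to $0$ on $[1,2]$. With two distant poles we multiply two such factors and add the bounds below.

Let $Y$ be a harmonic of order $l$ for the charge at $\vec x_0$, which may be zero, and put $l_1=l+1$. The addition theorem gives $|Y|\le Cl_1^{1/2}$ and $|\tilde\Pi_TY|\le Cl_1^{3/2}/s$, where $T$ denotes the part tangent to the sphere. By Eq.~(\ref{helm}) the radial function $U(s)=s\int d\Omega\,\zeta\,Y^*u$ obeys
\be
\Big(-\partial_s^2+\frac{\nu(\nu+1)}{s^2}-1\Big)U=J,\qquad
J=\int d\Omega\,\Big\{s\,X^*u-Y^*\big[2\,\partial_s\zeta\,\partial_s(su)+su\,\partial_s^2\zeta\big]\Big\},
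\label{radial}
\ee
with $X=\zeta\,\tilde\Pi_T^2Y-(\tilde\Pi_T-\vec A')^2(\zeta Y)$. Expanding the square and using Eq.~(\ref{Abound}) we find
\be
|X|\le C\,l_1^{3/2}\times
\begin{cases}
D^{-2},&s<D/4,\\
s^{-2}(\vartheta+\epsilon)^{-2},&s\ge D/4 .
\end{cases}
\label{Xbound}
\ee
The norm $\|X\|$ in $L^2(d\Omega)$ is therefore at most $Cl_1^{3/2}/D^2$ in the first region and $Cl_1^{3/2}/(s^2\epsilon)$ in the second.

Let us estimate $\int|J|\,ds$. By the Schwarz inequality, the first term of $J$ contributes at most $C\rho\,\cN(u)\sup\|X\|$ on an interval $\rho\le s<2\rho$ with $\rho\ge1$. The interval $s<1$ is bounded in the same way with $\rho=1$. The sum over dyadic intervals is at most $Cl_1^{3/2}\cN(u)/(D\epsilon)$. The second term of $J$ is supported in $D/4\le s\le D/2$ and in a solid angle of order $\epsilon^2$, where $|\partial_s\zeta|\le C/D$ and $|\partial_s^2\zeta|\le C/D^2$. It contributes at most $Cl_1^{1/2}\epsilon\,\cN(u)$. Altogether
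\be
\int_0^\infty|J|\,ds\le C\,l_1^{3/2}D^{-1/2}\,\cN(u).
\ee

The outgoing Green function of Eq.~(\ref{radial}) is $G(s,t)=ist\,j_\nu(s_<)h^{(1)}_\nu(s_>)$. The function $F(s)=s|h^{(1)}_\nu(s)|$ is non-increasing and tends to $1$ \cite{Watson}, and the Wronskian relation gives $sj_\nu(s)=F(s)\sin\int_0^sF^{-2}dt$. Hence $|sj_\nu(s)|\le s/F(s)$. It follows that $|j_\nu|\le1$ and $|G(s,t)|\le s$ for all $\nu\ge0$.

Let $\tilde U=s\int d\Omega\,Y^*\tilde u$. Both $U$ and $\tilde U$ are regular at $s=0$, so that
\[
U-\tilde U=\int_0^\infty G(s,t)J(t)\,dt+c\,sj_\nu(s).
\]
The constant $c$ is fixed by the difference of the incoming waves. This difference comes only from the cones in which $\zeta\ne1$, and so $|c|\le Cl_1^{1/2}\epsilon\|a\|$. Therefore
\be
|U(s)-\tilde U(s)|\le C\,s\;l_1^{3/2}D^{-1/2}\big(\cN(u)+\|a\|\big).
\label{Udiff}
\ee
For $s<R$ we have $\zeta=1$, and the waves with $l\le\Lambda$ contribute to the left side of Eq.~(\ref{local}) at most $CR^{3/2}\Lambda^{5/2}D^{-1/2}(\cN(u)+\|a\|)$. For the higher waves, with $\Lambda\ge2|q|$, the centrifugal barrier gives
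\be
\|u_{l>\Lambda}\|_{L^2(s<R)}\le\frac{CR}{\Lambda}\,\|\tilde\Pi u\|_{L^2(s<R)}
\le\frac{CR}{\Lambda}\,\|u\|_{L^2(s<2R)}\le\frac{CR^{3/2}}{\Lambda}\,\cN(u).
\label{highl}
\ee
The middle step follows on multiplying Eq.~(\ref{helm}) by $u^*$ and a squared cutoff and integrating by parts. The same bound holds for $\tilde u$. The choice $\Lambda=D^{1/7}$ proves Eq.~(\ref{local}). Using the incoming Green function instead, we obtain Eq.~(\ref{local}) for the solution $\tilde u$ with the same outgoing wave as $u$.

\subsection{Bounds on the scattering states}

Let us apply Eq.~(\ref{local}) at each pole, with $R=2R_0$ and $D=2L$, and insert it in Eq.~(\ref{apriori}). We get $\cN(u)\le C\|a\|+CL^{-1/7}\cN(u)$. For $L\ge L_0(q)$ the last term is absorbed, and
\be
\cN(u_a)\le C\|a\|
\label{uniform}
\ee
holds for the pair as well.

A bound $|\int d\omega\,aH|\le c\|a\|$ valid for all $a$ is equivalent to $\int d\omega\,|H|^2\le c^2$. In this way we obtain three estimates, for the pair and for a single pole:
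\begin{eqnarray}
\int d\omega'\,|(\pout,p)|^2&\le&CR\,\|p\|^2,
\label{b1}\\
\int d\omega\,|\Pi^j\pin(\vec x)|^2&\le&C,\qquad j\le2,\quad r\ge1/2,
\label{b2}\\
\int d\omega\,|(\vP-\w)\pin(\vec x)|^2&\le&C\,r^{-2/7},\qquad r\ge1 .
\label{b3}
\end{eqnarray}
In the first, $p$ is any function supported in a ball of radius $R\ge1$, and the bound is the dual of Eq.~(\ref{uniform}). The second follows from Eq.~(\ref{uniform}) and interior regularity.

For the third we may assume $r\ge8$, and we use Eq.~(\ref{local}) with $\vec x_0=\vec x$, $R=1$ and $D=r$. Now $\tilde u$ is the superposition of free plane waves with amplitudes $a(\w)e^{i\alpha(\omega)}$, for some real $\alpha$. On the unit ball $u-\tilde u$ solves the free equation up to a smooth source of size $D^{-2}\|a\|$. Its value and its gradient at $\vec x_0$ are thus bounded by $CD^{-1/7}\|a\|$. Since $\vec A'(\vec x_0)=0$, we have $\pin=e^{i\alpha}$ and $\vP\pin=\w e^{i\alpha}$ at $\vec x_0$, up to errors of norm $CD^{-1/7}$ in $L^2(d\omega)$. This is Eq.~(\ref{b3}).

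\subsection{Summing the contributions}

Let us split the integral in Eq.~(\ref{force}) into shells $\rho\le r<2\rho$ and measure each piece in $L^2(d\omega\,d\omega')$. The region $r<1$ contributes at most $C$. A shell is covered by two balls of radius $2\rho$. By Eqs.~(\ref{b1}) and (\ref{b2}) it contributes at most
\[
C\rho^{1/2}\,\rho^{3/2}\sup_{\rm shell}|\vec B|\le C\min(1,L/\rho),
\]
since the field of the pair is $O(L/r^3)$ for $r\ge4L$. The sum over shells is at most $C\ln L$. As $|\wo-\w|^2=2(1-\cos\theta)$, this proves Eq.~(\ref{main2}).

Let us next take the component of Eq.~(\ref{force}) along $\w$. The left side becomes $4\pi(\cos\theta-1)f$. On the right, for $r\ge1$,
\be
\w\cdot\vec K=2i\,\w\cdot\big[\vec B\times(\vP-\w)\big].
\ee
We may therefore use Eq.~(\ref{b3}) in place of Eq.~(\ref{b2}), and a shell now contributes at most $C\rho^{-1/7}$. The whole region $r>R$ can be dropped with an error $CR^{-1/7}$, uniformly in $L$. The same is true for a single pole.

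There remain the two balls $|\vec x\mp\vec d|<R$, where we take $R\le L/8$. In each of them we use the radial gauge for the other pole and make three replacements.

\begin{itemize}
\item[i)] We replace $\pin$ by the single-pole state times its phase. By Eq.~(\ref{local}) and interior regularity, the difference and its first two derivatives have norm at most $CR^{3/2}L^{-1/7}$ in $L^2(d\omega)$ at each point with $r\ge1/2$. The coefficients of $\vec K$ are square integrable, uniformly in $L$. With Eq.~(\ref{b1}) the error is at most $CR^2L^{-1/7}$.
\item[ii)] We replace $\pout$ in the same way. The dual of Eq.~(\ref{local}), together with Eq.~(\ref{b2}), bounds the error by $CR^{3/2}L^{-1/7}$.
\item[iii)] We replace $\vec K$ by the operator of the single pole. By Eq.~(\ref{Abound}) the coefficients change by at most $C/L^2$, and the error is at most $CR^2/L^2$.
\end{itemize}

The phases in i) and ii) come from shifting the origin to $\pm\vec d$ and from passing to the radial gauge. Their product is $e^{\mp i\vec\Delta\cdot\vec d}$ times the factor $\exp(i\int\vec A\cdot d\vec l\,)$ of the other pole, taken along the two straight parts of $\Gamma_\pm$. Up to the error $CR^{-1/7}$, the remaining integral is $4\pi(\cos\theta-1)$ times the single-pole amplitude, which supplies $f_q$ and the phase along the arc. The phases combine into $W_\pm$, and we arrive at
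\be
\big\|(1-\cos\theta)(f-f_\infty)\big\|_{L^2(d\omega\,d\omega')}\le C\big(R^{-1/7}+R^2L^{-1/7}\big).
\ee
For $R=L^{1/15}$ both terms equal $L^{-1/105}$. Squaring and restoring $k$ we obtain Eq.~(\ref{main1}).

\subsection{Particles of spin $1/2$}
\label{spin}

Let now $\Psi$ solve the Dirac equation with mass $M$. Away from the poles each of its two-spinor components $\xi$ satisfies
\be
(\Pi^2-\vec\sigma\cdot\vec B-k^2)\,\xi=0 .
\ee
We define the amplitude by the upper component, include both components in $\cN$, and allow $C$ and $L_0$ to depend also on $M/k$.

For one pole the angular operator has eigenvalues $\nu(\nu+1)$ \cite{KYG}. For total angular momentum $j\ge|q|+1/2$ one has $\nu=\mu$ or $\mu-1$, with $\mu=[(j+1/2)^2-q^2]^{1/2}$, and square integrability of $\Psi$ selects the regular solutions. For $j=|q|-1/2$ one has $\nu=0$, and a boundary condition is required \cite{Goldhaber}. We choose at each pole any rotationally invariant self-adjoint condition. It replaces $sj_0(s)$ by $\sin(s+\delta)$, with $\delta$ real. The other pole does not alter this condition, because its potential in the radial gauge is bounded near $s=0$ and vanishes there.

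The proof changes at five places.

\begin{itemize}
\item[i)] $\vec K$ acquires the term $-i\chi\nabla(\vec\sigma\cdot\vec B)=O(r^{-3})$, which adds $C/\rho$ to the contribution of a shell.
\item[ii)] In the virial estimate $h$ acquires the term $\vec\sigma\cdot\vec B\,v$. It is bounded like the magnetic term already present.
\item[iii)] $X$ acquires the term $\vec\sigma\cdot\vec B'\zeta Y$, where $\vec B'$ is the field of the distant poles. This obeys Eq.~(\ref{Xbound}), because on the support of $\zeta$ with $s\ge D/4$ the distance to the pole is at least $s(\vartheta+\epsilon)/C$. The spinor harmonics are combinations of those with $l=j\pm1/2$ and obey the same bounds.
\item[iv)] In the lowest wave $G=\sin(s_<+\delta)e^{i(s_>+\delta)}$, so the factor $s$ in Eq.~(\ref{Udiff}) is replaced by $1$.
\item[v)] In Eq.~(\ref{highl}) the centrifugal barrier bounds the waves with $j>\Lambda$ by $(CR/\Lambda)\|\vec\sigma\cdot\tilde\Pi(\tau\xi)\|$, where $\tau$ is a radial cutoff equal to $1$ for $s<R$ and to $0$ for $s>2R$. The Dirac equation bounds this last norm by $C\|\Psi\|_{L^2(s<2R)}$.
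\end{itemize}

Thus Eqs.~(\ref{main1}) and (\ref{main2}) hold for spin $1/2$, with
\be
f_\infty=W_+e^{-i\vec\Delta\cdot\vec d}\,\hat f_{q}+W_-e^{i\vec\Delta\cdot\vec d}\,\hat f_{-q}.
\ee
Here $\hat f_{\pm q}$ are the $2\times2$ single-pole amplitudes for the chosen boundary conditions, with the phase along the arc factored out.

A single pole flips the helicity only in its lowest wave, and only for one sign of the incoming helicity, with cross section $(q/k)^2[\sin(\theta/2)]^{4|q|-2}$ \cite{KYG}. The anti-monopole flips the opposite helicity. Each flip amplitude of the pair therefore comes from one pole alone. In the limit, and for either helicity,
\be
\frac{d\sigma_{\rm flip}}{d\Omega}=\frac{q^2}{k^2}\Big(\sin\frac\theta2\Big)^{4|q|-2}.
\ee
This cross section has no fringes and does not depend on the boundary conditions. It vanishes in the Born approximation.

\section{Scattering of the LHC beams off pairs and monopolium}

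The numbers in this section are estimates and not part of the theorem, since we have not computed $C$ and $L_0$. We use the limiting cross section for $\Delta d\gg1$ and $\theta\ll1$, where it agrees with the eikonal approximation. We neglect recoil and treat the proton as a point particle. Its form factor is expected to lower the rates further.

From Eq.~(\ref{avg}), the cross section for a transverse momentum above $p_0$ is
\be
\langle\sigma(p_T>p_0)\rangle\simeq\frac{8\pi q^2}{p_0^2}\simeq2.4\ {\rm mb}\,\Big(\frac{\rm GeV}{p_0}\Big)^2\qquad(q=1/2).
\label{sigmapt}
\ee
It does not grow as the poles move apart. For $k=7$ TeV, $d=240$ fm and $\theta=1$ mrad we have $\Delta d\simeq8.5\times10^3$. The Born term then exceeds $|f_\infty|^2$ by a factor $7\times10^7$ in the geometry of Eq.~(\ref{VTx}), and by $\pi\Delta d/2\simeq10^4$ after averaging over orientations.

Let us adopt the scenario of ref.~\cite{VT}: a production cross section of $1000$ pb, a luminosity of $2\times10^{34}$ cm$^{-2}$s$^{-1}$, a pair velocity of $0.01$ and a beam width of $16\ \mu$m. A year of $10^7$ s gives $2\times10^8$ pairs. In the $25$ ns between crossings each pole travels $75$ mm and leaves the beam, so only the two bunches in which the pair was created matter. With $1.2\times10^{11}$ protons per bunch, their combined peak column density is $1.5\times10^{16}$ cm$^{-2}$. Even if every pair were exposed to all of it, the number of deflected protons per year would be
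\be
N_p\simeq7\times10^{-3}\,\Big(\frac{\rm GeV}{p_0}\Big)^2 .
\ee
This is about $10^{-4}$ for angles above $1$ mrad.

For monopolium we may regard the poles as frozen during the passage of the proton. Summing over final states by closure then gives the cross section of the fixed pair, averaged over the bound state. For an $S$ state this includes the average over orientations. Eq.~(\ref{sigmapt}) thus applies once $1/p_0$ is small compared with the size of the state, whatever its polarisability, and it is an overestimate for softer transfers. With the decay length of $0.02$ fm used in ref.~\cite{VT} and a bunch length of $8$ cm, the column density which crosses monopolium during its life is about $1.5$ cm$^{-2}$. The probability that it deflects a beam proton by more than $1$ GeV is then below $10^{-26}$.

\section{Concluding remarks}

We have found the high energy limit of the scattering of a charge off a fixed monopole-anti-monopole pair, at arbitrary non-forward angles, for any Dirac charge and for spin $0$ and $1/2$. Each pole scatters with its exact single-pole amplitude, and the field of its partner survives only in the phase of Eq.~(\ref{phase}). The cross section scales as $1/k^2$, and the growth with $d$ found in the Born approximation is absent.

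The result has three limitations. The poles are fixed and radiation is ignored. The convergence is proved in mean square, so it makes no statement about an individual geometry, such as that in which one pole lies in the shadow of the other. The weight in Eq.~(\ref{main1}) hides the diffraction cone $\theta\sim1/kd$, where we have only the bound (\ref{main2}) and where the eikonal formula of ref.~\cite{Penttinen} should be used.

For LHC our estimates indicate that deflected beam protons do not provide a usable signal of monopole pairs or of monopolium.

\end{document}
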